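\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{obs}{Observation}
\newtheorem{clm}{Claim}
\numberwithin{equation}{section}

\title{Larger induced forests in graphs of bounded degree and clique size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $a(G)$ for the largest order of an induced forest in a graph $G$. Suppose that $G$ has $n$ vertices, maximum degree $\Delta>0$ and maximum clique size $\omega$. Kogan showed that $a(G)\ge 6n/(2\Delta+\omega+2)$. We improve this bound as follows.
\begin{enumerate}
\item Every such graph satisfies
\[
a(G)\ge \frac{4n}{\Delta+2\omega}.
\]
For $\omega=o(\Delta)$ this raises the leading constant from $3$ to $4$, and $4$ is best possible.
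\item If $\omega\ge(\Delta+3)/2$, then
\[
a(G)\ge \frac{4n}{\Delta+\omega+1}.
\]
This is twice Fajtlowicz's bound on the independence number. Equality holds for cliques, and for infinitely many graphs with $\omega\le 2(\Delta+1)/3$.
\end{enumerate}
Together with an intermediate bound, these results are strictly stronger than Kogan's whenever $\Delta\ge10$ and $\omega\le\Delta$.
\end{abstract}

\section{Introduction}
All graphs are finite and simple. A set of vertices is \emph{acyclic} if it induces a forest. The largest size of an acyclic set in $G$ is denoted by $a(G)$, and the largest size of an independent set by $\alpha(G)$.

Alon, Kahn and Seymour \cite{AKS} proved that $a(G)\ge 2n/(\Delta+1)$ for every graph of order $n$ and maximum degree $\Delta>0$. Cliques attain this bound, and Kogan \cite{Kog} showed how much is gained by excluding large cliques.

\begin{thm}[\cite{Kog}]\label{kogan}
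If $G$ has order $n$, maximum degree $\Delta>0$ and maximum clique size $\omega$, then
\[
a(G)\ge\frac{6n}{2\Delta+\omega+2}.
\]
\end{thm}

The model for this result is a theorem of Fajtlowicz.

\begin{thm}[\cite{Faj}]\label{faj}
If $G$ has order $n$, maximum degree $\Delta$ and maximum clique size $\omega$, then
\[
\alpha(G)\ge\frac{2n}{\Delta+\omega+1}.
\]
\end{thm}

Forests are bipartite, so $a(G)\le2\alpha(G)$. The natural target for $a(G)$ is therefore twice the bound of Theorem \ref{faj}. Theorem \ref{kogan} reaches this target only when $\omega=\Delta+1$, and gives about three quarters of it when $\omega=o(\Delta)$. Our first result reaches it asymptotically when $\omega=o(\Delta)$.

\begin{thm}\label{main1}
If $G$ has order $n$, maximum degree $\Delta>0$ and maximum clique size $\omega$, then
\[
a(G)\ge\frac{4n}{\Delta+2\omega}.
\]
\end{thm}

Our second result reaches it exactly when $\omega$ is large.

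\begin{thm}\label{main2}
If $G$ has order $n$, maximum degree $\Delta>0$ and maximum clique size $\omega\ge(\Delta+3)/2$, then
\[
a(G)\ge\frac{4n}{\Delta+\omega+1}.
\]
\end{thm}

Theorem \ref{main2} is a special case of Theorem \ref{general}, in which the coefficient of $\omega$ decreases from $3/2$ to $1$ as $\omega$ grows from about $\Delta/4$ to about $\Delta/2$.

Let $f(\Delta,\omega)$ be the infimum of $a(G)/|V(G)|$ over all graphs with maximum degree at most $\Delta$ and maximum clique size at most $\omega$. The first two parts of the next corollary describe the sharpness of our bounds.

\begin{cor}\label{sharp}
\leavevmode
\begin{enumerate}
\item There is a constant $C$ such that $f(\Delta,\omega)=(4+o(1))/\Delta$ when $\Delta\to\infty$ and $C\sqrt{\Delta\log\Delta}\le\omega=o(\Delta)$.
\item If $\Delta=(2r-1)s-1$ and $\omega=rs$ for integers $r,s\ge2$, then $f(\Delta,\omega)=4/(\Delta+\omega+1)$.
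\item If $\Delta\ge10$ and $2\le\omega\le\Delta$, then $f(\Delta,\omega)>6/(2\Delta+\omega+2)$.
\end{enumerate}
\end{cor}

We believe that the hypothesis on $\omega$ in Theorem \ref{main2} can almost be dropped.

\begin{con}\label{conj}
If $G$ has order $n$, maximum degree $\Delta$ and maximum clique size $\omega\ge3$, then $a(G)\ge4n/(\Delta+\omega+1)$.
\end{con}

The $4$-cycle and the cube show that $\omega=2$ has to be excluded. We do not prove the conjecture in full. For $3\le\omega<(\Delta+3)/2$ our denominator exceeds the conjectured one, by at most $\omega-1$.

Stronger bounds are known at the two extremes. When $\log\omega=o(\log\Delta)$ there are already independent sets of size $\Omega\bigl(\frac n\Delta\sqrt{\log\Delta/\log\omega}\bigr)$; see \cite{BKNP}. For fixed $\omega$, the preprint \cite{OAI} gives independent sets of size $\Omega(n\log\Delta/\Delta)$. When $\Delta\ge4$ and $\omega\le\Delta$, Borodin \cite{Bor} partitions the vertices into $\lceil\Delta/2\rceil$ acyclic sets, which is slightly better than Theorem \ref{main2} if $\omega=\Delta$ is even. For independent sets, Hou and Wang \cite{HW} recently improved Theorem \ref{faj} in the range $2(\Delta+1)/3<\omega\le\Delta$.

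Our proofs follow the scheme of \cite{Faj,Kog}: take an extremal set $S$ and cover the vertices with few neighbors in $S$ by cliques. The function $3|S|-e(S)$ that we maximize is the one Kogan uses for forests of short paths. We maximize it over all forests, and we break ties so as to control the vertices with exactly three neighbors in $S$. These vertices are the obstacle to passing from the constant $3$ to the constant $4$.

\section{Extremal acyclic sets}\label{tools}
Let $G=(V,E)$ be a graph of order $n$ with maximum degree at most $\Delta$ and no clique of more than $\omega$ vertices. Put $\kappa=\omega-1$. We identify a set $X\subseteq V$ with the subgraph that it induces, and write $X+v$ and $X-v$ for adding and deleting a vertex. Let $e(X)$ be the number of edges of $X$, let $k(X)$ be the number of components of $X$ with exactly two vertices, and let
\[
\Phi(X)=3|X|-e(X).
\]
Adding a vertex with $d$ neighbors in $X$ changes $\Phi$ by $3-d$. In particular, deleting a vertex of degree at least $3$ never decreases $\Phi$.

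Throughout this section $S$ is any acyclic set with the following properties.
\begin{enumerate}
\item[(1)] $\Phi(S)$ is as large as possible.
\item[(2)] Among the sets satisfying (1), $k(S)$ is as small as possible.
\end{enumerate}
Let $d_S(v)$ be the number of neighbors of $v$ in $S$, and let $B_i=\{v\in V\setminus S: d_S(v)=i\}$. By (1), every $x\in S$ has $d_S(x)\le3$. We call $x\in S$ a \emph{leaf} if $d_S(x)=1$ and a \emph{branch vertex} if $d_S(x)=3$. A component $T$ of $S$ with $\ell\ge2$ leaves and $m$ vertices of degree $2$ has $\ell-2$ branch vertices, so
\begin{equation}\label{size}
|T|=m+2\ell-2.
\end{equation}
A \emph{cherry} is a path in $S$ that joins two leaves and contains exactly one branch vertex. Its \emph{stem} is the neighbor of this branch vertex in $S$ that is not on the path.

A \emph{dumbbell} is a graph consisting of two disjoint cycles and one edge between them. The following lemma is in the spirit of the treatment of subcubic graphs in \cite{AMT}.

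\begin{lem}\label{break}
Suppose that $\Phi(U)>\Phi(S)$ and that $U$ can be made acyclic by deleting at most two edges. Then some component of $U$ is a cycle or a dumbbell.
\end{lem}

\begin{proof}
Suppose not. We destroy all cycles of $U$ by deleting vertices, each of degree at least $3$ when it is deleted. This contradicts (1).

Let $H$ be a component containing a cycle. If $H$ has only one cycle, or has two cycles that meet, then some vertex of degree at least $3$ lies on all cycles of $H$, and we delete it. Otherwise $H$ has exactly two cycles $C_1,C_2$, and they are disjoint. Let $c_1\in C_1$ and $c_2\in C_2$ be the ends of the path linking them. If $c_1$ and $c_2$ are nonadjacent, delete both. If they are adjacent, then since $H$ is not a dumbbell, some vertex outside $C_1\cup C_2$ has a neighbor $d$ on one of the cycles, say on $C_1$. Delete $c_2$ and then $d$.
\end{proof}

Apply Lemma \ref{break} to $S+v$, where $v\notin S$ has at most two neighbors in $S$. We find that $B_0=B_1=\emptyset$, and that each vertex of $B_2$ is adjacent to the two ends of a component of $S$ that is a path. For a component $T$, let $B_2(T)$ be the set of vertices of $B_2$ whose neighbors in $S$ lie in $T$.

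\begin{lem}\label{count}
If $2|B_2|+|B_3|\le\sum_T(\lambda|T|-2)$, where $T$ ranges over the components of $S$ and $\lambda\geq 0$, then $|S|\ge4n/(\Delta+2+\lambda)$.
\end{lem}

\begin{proof}
At most $\Delta|S|-2e(S)$ edges leave $S$. Since $B_0=B_1=\emptyset$,
\[
4(n-|S|)\le\Delta|S|-2e(S)+2|B_2|+|B_3|.
\]
The forest $S$ has $|S|-e(S)$ components, so the right-hand side is at most $(\Delta+\lambda-2)|S|$.
\end{proof}

It remains to bound $|B_2|$ and $|B_3|$. An \emph{odd anticycle} is a cyclic sequence of distinct vertices, of odd length at least $3$, in which consecutive vertices are nonadjacent. A set containing no odd anticycle is a union of two cliques. A function that agrees on every two vertices that are two steps apart on an odd anticycle is constant on it.

For $x\in S$ with $d_S(x)\ge2$, let $Z(x)$ be the set of vertices $v\in B_3$ adjacent to $x$ whose other two neighbors in $S$ are \emph{not} the two ends of a path component of $S-x$.

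\begin{obs}\label{oZ}
If $d_S(x)=3$ then $Z(x)=\emptyset$. If $d_S(x)=2$ then $|Z(x)|\le2\kappa$.
\end{obs}

\begin{proof}
For the first statement, apply Lemma \ref{break} to $S-x+v$, where $v\in B_3$ is adjacent to $x$.

Let $d_S(x)=2$, and let $u,v\in Z(x)$ be nonadjacent. The set $S-x+u+v$ has $\Phi$-value $\Phi(S)+1$, so it has a component $H$ that is a cycle or a dumbbell. If $H$ is a cycle, it contains both $u$ and $v$, by the definition of $Z(x)$. If $H$ is a dumbbell, one of its cycles contains $u$ and the other contains $v$. In both cases $H-v$ is the component of $S-x+u$ containing $u$. In the first case this component is a path, and $v$ is adjacent to its ends. In the second case, removing its only cycle leaves a path, and $v$ is adjacent to the ends of that path. So the neighbors of $v$ in $S$ are determined by $u$.

Suppose that $Z(x)$ contains an odd anticycle. By the previous paragraph, all its vertices have the same neighbors $x,y,z$ in $S$. For consecutive $u,v$ the component $H$ then contains the cycle $uyvz$, and so equals it. Hence $y$ and $z$ are isolated in $S-x$. Three consecutive vertices of the anticycle span at most one edge. Replacing $x,y,z$ by them gives an acyclic set and changes $\Phi$ by at least $-7+8$, contrary to (1). Thus $Z(x)$ is a union of two cliques, both contained in the neighborhood of $x$.
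\end{proof}

\begin{obs}\label{onotZ}
Let $v\in B_3$ have neighbors $x,y,z$ in $S$, where $d_S(x)\ge2$ and $v\notin Z(x)$. Then one of the following holds, after exchanging $y$ and $z$ if necessary.
\begin{enumerate}
\item[(a)] The vertices $y,z$ are the ends of a path component of $S$ that does not contain $x$.
\item[(b)] The vertices $x,y,z$ lie in one component of $S$, the vertex $z$ is a leaf, and $v\in Z(y)$.
\item[(c)] The vertices $y,z$ are the ends of a cherry with stem $x$.
\end{enumerate}
\end{obs}

\begin{proof}
Let $P$ be the path component of $S-x$ with ends $y,z$. The vertex $x$ has at most one neighbor on $P$. If it has none we get (a), and if it is adjacent to an interior vertex we get (c). If it is adjacent to $y$, then $x$ and $z$ lie in different components of $S-y$, and we get (b).
\end{proof}

For distinct leaves $y,z$, let $N(y,z)$ be the set of their common neighbors in $B_3$. The \emph{third neighbor} $t(v)$ of $v\in N(y,z)$ is its neighbor in $S-y-z$.

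\begin{obs}\label{opair}
Let $y,z$ be nonadjacent leaves, and let $u,v,w\in N(y,z)$ be distinct, with $w$ adjacent to neither $u$ nor $v$. Then $t(u)$ and $t(v)$ lie in a path component of $S-y-z$ that does not contain $t(w)$. Consequently $N(y,z)$ is a union of two cliques, and $|N(y,z)|\le2\kappa$.
\end{obs}

\begin{proof}
Let $U=S-y-z+u+v+w$. Then $\Phi(U)\ge\Phi(S)-4+6-1$, and every cycle of $U$ uses the edge $uv$. By Lemma \ref{break}, this edge exists and lies in a component that is a cycle. That component does not contain $w$, which has degree $1$ in $U$. This proves the first statement. On an odd anticycle, it would force all third neighbors into one component of $S-y-z$, and it also forbids this.
\end{proof}

Adjacent leaves need a different argument. It uses condition (2) and parity.

\begin{obs}\label{oedge}
If $\{y,z\}$ is a component of $S$, then $N(y,z)$ is a union of two cliques.
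\end{obs}

\begin{proof}
We first show the following.
\begin{quote}
$(*)$ Suppose that $\Phi(U)\ge\Phi(S)$ and $k(U)<k(S)$, and that $U$ has at most one cycle and no triangle. Then $U$ has a cycle $C$, and the component $H$ containing $C$ has $|H|-|C|$ even.
\end{quote}
The cycle exists by (1) and (2). Let $c\in C$ have a neighbor in $H\setminus C$. Then $U-c$ is acyclic. By (1), $c$ has exactly one such neighbor. By (2), deleting $c$ creates a component with two vertices. Since $|C-c|\ge3$, this component is the tree hanging at $c$. So every component of $H\setminus C$ has two vertices, and $(*)$ follows.

Let $u,w\in N(y,z)$ be nonadjacent. Applying $(*)$ to $S-y+u+w$ shows that $t(u)$ and $t(w)$ lie in one component $T$ of $S$, and that their distance in $T$ is congruent to $|T|-1$ modulo $2$.

Suppose that $N(y,z)$ contains an odd anticycle. All its third neighbors lie in one tree $T$. The distances between consecutive third neighbors have the same parity, and their sum is even because $T$ is bipartite. Hence all of them are even, and $|T|$ is odd.

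Let $u,w,v$ be consecutive on the anticycle, and put $U=S-y-z+u+v+w$. Then $\Phi(U)\ge\Phi(S)-5+6-1$ and $k(U)<k(S)$, so $U$ is not acyclic. Hence $u$ and $v$ are adjacent, and the anticycle has length at least $5$. The distance $d$ between $t(u)$ and $t(v)$ in $T$ is even. If $d>0$, then $(*)$ says that $(|T|+3)-(d+3)$ is even, which is false. So $t(u)=t(v)$, and therefore all vertices of the anticycle have the same third neighbor $t$.

Four consecutive vertices of the anticycle induce a subgraph of a path on four vertices. Replacing $y,z,t$ by them gives an acyclic set and changes $\Phi$ by at least $-5-3+9$. This contradicts (1).
\end{proof}

\begin{obs}\label{opath}
Let $P$ be a path component of $S$ with ends $y\ne z$.
\begin{enumerate}
\item[(a)] Each $u\in B_2(P)$ is adjacent to every other vertex of $B_2\cup B_3$ that has at least two neighbors in $P$.
\item[(b)] If $|P|\ge3$ then $|B_2(P)|\le1$.
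\item[(c)] We have $2|B_2(P)|+|N(y,z)|\le2\kappa$. If $|P|=2$, the bound improves to $2\kappa-2$.
\end{enumerate}
\end{obs}

\begin{proof}
(a) Suppose that such a vertex $v$ is not adjacent to $u$, and let $U=S+u+v$. Then $\Phi(U)>\Phi(S)$. If $v$ has exactly two neighbors in $P$, then all cycles of $U$ lie in one component and two of them meet, contrary to Lemma \ref{break}. If $v$ has three neighbors in $P$, then the first and the last of them are nonadjacent and have degree $3$ in $U$. Deleting both leaves an acyclic set, contrary to (1).

(b) Replacing $y,z$ by two vertices of $B_2(P)$ would give an acyclic set and change $\Phi$ by at least $-4+5$.

(c) By (a), any clique in $N(y,z)$ forms a clique together with $B_2(P)$ and $y$. If $|P|=2$ we may add $z$ as well. Now use Observations \ref{opair} and \ref{oedge}.
\end{proof}

\section{Graphs with large cliques}
This section is devoted to the following extension of Theorem \ref{main2}.

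\begin{thm}\label{general}
Let $G$ have order $n$, maximum degree at most $\Delta$ and no clique of more than $\omega$ vertices, where $\omega\ge3$ is a real number. If $\frac12\le\theta\le1$ and $\theta(\Delta-1)\le2\omega-4$, then
\[
a(G)\ge\frac{4n}{\Delta+2\omega-\theta(\omega-1)}.
\]
\end{thm}

\begin{proof}
Choose $S$ satisfying (1), (2) and the following condition.
\begin{enumerate}
\item[(3)] Among the sets satisfying (1) and (2), $|S|$ is as large as possible.
\end{enumerate}
Every $v\in B_3$ has two neighbors in one component of $S$. Otherwise $S+v$ is acyclic, with the same value of $\Phi$ and no larger value of $k$. For a component $T$, let $A(T)$ be the set of vertices of $B_3$ with at least two neighbors in $T$, and put
\[
D(T)=2|B_2(T)|+|A(T)|,\qquad \lambda=(2-\theta)\kappa.
\]
Note that $\lambda\ge\kappa\ge2$ and $\theta(\Delta-1)\le2\kappa-2$. By Lemma \ref{count} it suffices to show that
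\begin{equation}\label{goal}
D(T)\le\lambda|T|-2
\end{equation}
for every component $T$. If $|T|=1$ then $D(T)=0$, and if $|T|=2$ we use Observation \ref{opath}(c). So assume that $|T|\ge3$, and let $T$ have $\ell$ leaves and $m$ vertices of degree $2$.

Split $A(T)$ into the sets $A_0,A_1,A_2$ of vertices adjacent to no leaf, exactly one leaf, and at least two leaves of $T$. Counting edges at the leaves gives
\begin{equation}\label{leaves}
|A_1|+2|A_2|\le\ell(\Delta-1).
\end{equation}
Let $v\in A_0\cup A_1$, and let $x\in T$ be a neighbor of $v$ that is not a leaf. If $v\notin Z(x)$, then only alternative (b) of Observation \ref{onotZ} is possible. Hence each vertex of $A_0$ lies in at least two of the sets $Z(x)$ with $x\in T$, and each vertex of $A_1$ lies in at least one. By Observation \ref{oZ},
\begin{equation}\label{middle}
2|A_0|+|A_1|\le2\kappa m.
\end{equation}

\noindent\textbf{Case 1: $\ell=2$ and $B_2(T)=\emptyset$.}
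Observation \ref{opair} gives $|A_2|\le2\kappa$. Multiply this inequality by $1-\theta$, multiply \eqref{leaves} by $\theta/2$ and \eqref{middle} by $1-\theta/2$, and add. We obtain
\[
D(T)\le2(1-\theta)\kappa+\theta(\Delta-1)+\lambda m\le\lambda(m+2)-2.
\]

\noindent\textbf{Case 2: $\ell=2$ and $B_2(T)\ne\emptyset$.}
By Observation \ref{opath}, $B_2(T)$ consists of one vertex, which is adjacent to all of $A(T)$ and to both ends of $T$. Hence $D(T)\le\Delta$. Since $1/\theta\le3-2\theta$ on $[\frac12,1]$ and $\kappa\ge2$,
\[
\Delta+2\le3+(2\kappa-2)(3-2\theta)=3\lambda-(\theta\kappa+3-4\theta)\le3\lambda\le\lambda|T|.
\]

\noindent\textbf{Case 3: $\ell\ge3$.}
Here $B_2(T)=\emptyset$. Since $\theta(2-\theta)\ge\frac34$, we have $(\Delta-1)/2\le(\kappa-1)/\theta\le\frac43\lambda-1$. Averaging \eqref{leaves} and \eqref{middle} gives
\[
D(T)\le\ell\left(\tfrac43\lambda-1\right)+\kappa m\le\lambda(2\ell-2+m)-2.
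\]
By \eqref{size}, inequality \eqref{goal} holds in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\Delta=1$, then $G$ is a forest and $a(G)=n$. Otherwise $\omega\ge3$, and Theorem \ref{general} applies with $\theta=1$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{small}
When $\omega$ is much smaller than $\Delta$, the bound \eqref{leaves} is too weak. We avoid it by making branch vertices costly. For a set $X$ of maximum degree at most $3$, let $b(X)$ be its number of vertices of degree $3$, and put
\[
\Psi(X)=3|X|-2b(X).
\]
Choose $S$ satisfying (1), (2) and the following condition.
\begin{enumerate}
\item[(3$'$)] Among the sets satisfying (1) and (2), $\Psi(S)$ is as large as possible.
\end{enumerate}
Here $\omega\ge2$ is an integer, so $\kappa\ge1$.

For a component $T$ with at least three leaves, let $Y(T)$ be the set of vertices $v\in B_3$ that are adjacent to at least two leaves of $T$ and satisfy one of the following:
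\begin{itemize}
\item all three neighbors of $v$ in $S$ have degree at most $1$ in $S$;
\item the neighbors of $v$ in $S$ are the two ends and the stem of a cherry.
\end{itemize}

\begin{obs}\label{oclass}
Every $v\in B_3$ lies in some set $Z(x)$, or lies in some set $Y(T)$, or is adjacent to both ends of a path component of $S$ with at least two vertices.
\end{obs}

\begin{proof}
If $v$ has a neighbor of degree at least $2$ in $S$, use Observation \ref{onotZ}. Suppose that it has none. If its three neighbors lie in different components, then $S+v$ is acyclic, with $\Phi(S+v)=\Phi(S)$, $k(S+v)\le k(S)$ and $\Psi(S+v)=\Psi(S)+1$. This is impossible. So two of the neighbors are leaves of one component.
\end{proof}

\begin{lem}\label{trees}
If a component $T$ of $S$ has $\ell\ge3$ leaves, then $|Y(T)|\le(4\ell-4)\kappa-2$.
\end{lem}

For $\ell=3$ there are three pairs of leaves, so Observation \ref{opair} gives $|Y(T)|\le6\kappa\le8\kappa-2$. The case $\ell\ge4$ is longer and is proved in Appendix \ref{app}.

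We now charge each component $T$ as follows. Let $T$ have $\ell\ge2$ leaves and $m$ vertices of degree $2$. It is charged $\sum|Z(x)|\le2\kappa m$, where the sum runs over these $m$ vertices. If $T$ is a path with ends $y,z$, it is also charged $2|B_2(T)|+|N(y,z)|$, which is at most $2\kappa\le4\kappa-2$ by Observation \ref{opath}(c). If $\ell\ge3$, it is also charged $|Y(T)|$. By Lemma \ref{trees} and \eqref{size}, the charge of $T$ is at most
\[
2\kappa m+(4\ell-4)\kappa-2=2\kappa|T|-2.
\]
An isolated vertex of $S$ is charged nothing, and $0\le2\kappa-2$. By Observations \ref{oZ} and \ref{oclass}, the total charge is at least $2|B_2|+|B_3|$. Lemma \ref{count} with $\lambda=2\kappa$ gives $|S|\ge4n/(\Delta+2\omega)$. \qed

\section{Proof of Corollary \ref{sharp}}
\textbf{Part 1.} The lower bound follows from Theorem \ref{main1}. Kim \cite{Kim} proved that there are triangle-free graphs on $N$ vertices with independence number $O(\sqrt{N\log N})$. Let $G$ be the complement of such a graph, with $N=\Delta+1$. It has maximum degree at most $\Delta$ and maximum clique size $O(\sqrt{\Delta\log\Delta})$. Moreover $a(G)\le2\alpha(G)\le4$. So $f(\Delta,\omega)\le4/(\Delta+1)$ in the stated range.

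\medskip\noindent
\textbf{Part 2.} Since $s\ge2$ we have $\omega\ge(\Delta+3)/2$, and Theorem \ref{general} with $\theta=1$ gives the lower bound. For the upper bound we use the complement of a blown-up Andr\'asfai graph. Take the vertex set $\mathbb Z_{3r-1}\times\{1,\dots,s\}$, and join two distinct vertices when their first coordinates are at cyclic distance less than $r$. This graph is regular of degree $(2r-1)s-1$.

A clique that uses the first coordinate $0$ uses at most one of $i$ and $i-r$ for each $1\le i<r$, and no other nonzero coordinate. So the maximum clique size is $rs$. No three elements of $\mathbb Z_{3r-1}$ are pairwise at distance at least $r$, so $a(G)\le2\alpha(G)\le4$. The order is $(3r-1)s=\Delta+\omega+1$.

\medskip\noindent
\textbf{Part 3.} Put $K=(4\Delta+2\omega+4)/3$. We need a bound with numerator $4n$ and denominator less than $K$.
\begin{itemize}
\item If $4\omega<\Delta+4$, use Theorem \ref{main1}, since $\Delta+2\omega<K$.
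\item If $\Delta+4\le4\omega\le\Delta+7$, use Theorem \ref{general} with $\theta=\frac12$ and with $(\Delta+7)/4$ in place of $\omega$. The denominator is $(11\Delta+25)/8<(12\Delta+16)/8\le K$.
\item If $\Delta+7\le4\omega\le2\Delta+6$, use Theorem \ref{general} with $\theta=(2\omega-4)/(\Delta-1)$. We need $(4\omega-\Delta-4)(\Delta-1)<6(\omega-1)(\omega-2)$. This holds because the left-hand side is at most $(4\omega-5)^2/4$ and $\omega\ge4$.
\item If $(\Delta+3)/2\le\omega\le\Delta$, use Theorem \ref{general} with $\theta=1$, since $\Delta+\omega+1<K$. \qed
\end{itemize}

\appendix
\section{Components with at least four leaves}\label{app}
We finish the proof of Lemma \ref{trees}. Let $S$ be as in Section \ref{small}, and let $T$ be a component with $\ell\ge4$ leaves. Then $T$ has at least two cherries, and its cherries are pairwise disjoint. A vertex of $Y(T)$ is \emph{special} if it is adjacent to the ends and the stem of a cherry. It is \emph{outer} if it has a neighbor in $S\setminus T$.

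Call an acyclic set $U$ \emph{better} if $\Phi(U)=\Phi(S)$, $k(U)\le k(S)$ and $\Psi(U)>\Psi(S)$. No set is better. We will use the fact that deleting a vertex of degree $3$ from a set of maximum degree $3$ preserves $\Phi$ and lowers $\Psi$ by at most $1$.

\begin{clm}\label{c1}
If a branch vertex $p$ of $T$ is adjacent to another branch vertex, then $T-p$ has a component with exactly two vertices. Moreover, $|T\setminus Q|\ge4$ for every cherry $Q$ of $T$.
\end{clm}

\begin{proof}
We have $\Psi(S-p)\ge\Psi(S)-3+4$. Since $S-p$ is not better, $k(S-p)>k(S)$.

If $|T\setminus Q|\le3$, then $T\setminus Q$ is a cherry on three vertices, whose middle vertex $p$ is adjacent to the branch vertex of $Q$. The components of $T-p$ then have $1$, $1$ and $|Q|\ge3$ vertices, contrary to the first statement.
\end{proof}

Fix a leaf $x$ of $T$, and a cherry $Q$ of $T$ that does not contain $x$. Let $q$ be the branch vertex of $Q$. Let $Y_x$ be the set of neighbors of $x$ in $Y(T)$. We divide $Y_x$ into two \emph{parts}: $Y'$ consists of the vertices adjacent to an end of $Q$, and $Y''$ consists of the rest. The special vertices of $Y_x$ lie in $Y''$.

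\begin{clm}\label{c2}
Two nonadjacent vertices $u,v$ in the same part are adjacent to a common leaf of $S$ other than $x$.
\end{clm}

\begin{proof}
Suppose not. We will use the following way of breaking cycles.
\begin{quote}
$(**)$ Let $H\supseteq Q$ be connected, of maximum degree at most $3$. Suppose that $H$ has at most two cycles, that they have length at least $4$, and that they are disjoint from each other and from $Q$. Delete from each cycle its vertex nearest to $Q$. Then the deleted vertices have degree $3$ and are nonadjacent, and what remains is a forest whose components have at least three vertices.
\end{quote}
Indeed, the third edge at a deleted vertex is a bridge leading towards $Q$, so it cannot be the third edge at both. Each remaining component contains $Q$, or contains all but one vertex of a cycle.

Assume first that neither $u$ nor $v$ is special, and let $U=S-x+u+v$. Each leaf gains at most one neighbor and each isolated vertex of $S$ gains at most two. So $U$ has no new vertex of degree $3$ or more. Hence $\Phi(U)=\Phi(S)$ and $\Psi(U)\ge\Psi(S)+3$. Let $H$ be the component of $U$ containing $T-x$, $u$ and $v$. All other components of $U$ are components of $S$. To obtain a better set, it suffices to make $H$ acyclic by at most two deletions of vertices of degree $3$, without creating a component with two vertices.

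\smallskip\noindent
\textbf{Case 1: $u,v\in Y'$.}
Then $u$ is adjacent to just one end of $Q$, and $v$ to just the other. Delete $q$. The two paths of $Q-q$ now hang from $u$ and $v$, so $H-q$ is acyclic. Each of its components contains $u$ and its two neighbors, or $v$ and its two neighbors, or the tree $(T\setminus Q)-x$. This tree has at least three vertices by Claim \ref{c1}.

\smallskip\noindent
\textbf{Case 2: $u,v\in Y''$, and neither is special.}
Only one edge of $H$ leaves $Q$, so no cycle of $H$ meets $Q$. The two neighbors of $u$ in $H$ are nonadjacent, and the same holds for $v$, so $H$ has no triangle. Also $H$ can be made acyclic by deleting two edges. If two cycles of $H$ meet, their union consists of three paths between two vertices of degree $3$, and deleting one of these vertices turns $H$ into a tree. Otherwise we apply $(**)$.

\smallskip\noindent
\textbf{Case 3: one of the two vertices, say $u$, is special.}
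Let $u$ be adjacent to the ends $x,x'$ and the stem $p$ of a cherry $Q'$. Since $v$ is not adjacent to $x'$, it is not special. Since $v\in Y''$, it is adjacent to a leaf of $T$ outside $Q\cup Q'$. Hence $\ell\ge5$ and $p\notin Q$. Let
\[
W=S-x-p+u+v.
\]
Then $\Phi(W)=\Phi(S)+d_S(p)-2$. The set $Q'-x+u$ is a path component of $W$ with at least three vertices, and $W$ has at most one cycle, which passes through $v$.

Suppose that $d_S(p)=2$. Then $|W|=|S|$, and $b(W)<b(S)$ because the branch vertex of $Q'$ has lost a neighbor. So $\Psi(W)\ge\Psi(S)+2$. Applying $(**)$ to the component of $W$ containing $Q$ and $v$ takes at most one deletion and gives a better set.

Suppose that $d_S(p)=3$. By Lemma \ref{break}, $v$ lies in a component of $W$ that is a cycle. So the neighbors of $v$ in $S-x$ are two leaves of $T$, and they are the ends of a path component of $T-p$ other than $Q'$. By Claim \ref{c1}, one of the two components of $T-p$ other than $Q'$ has two vertices, and so contains only one leaf of $T$. The other contains $Q$, and is a path only if it equals $Q$. This contradicts $v\in Y''$.
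\end{proof}

\begin{clm}\label{c3}
Let $u,v,w\in Y_x$ be distinct and adjacent to a common leaf $y\ne x$ of $S$. Suppose that $w$ is adjacent to neither $u$ nor $v$. Then $u,v,w$ are not all outer. If $\ell\ge5$, then $u$ and $v$ are outer.
\end{clm}

\begin{proof}
The leaves $x,y$ are nonadjacent. By Observation \ref{opair}, the third neighbors $t(u),t(v)$ lie in a path component of $S-x-y$ that does not contain $t(w)$. If $y\notin T$, then all three third neighbors lie in $T-x$, which is impossible. So $y\in T$.

If $u,v,w$ are all outer, then $t(u)$ and $t(w)$ lie in different components of $S$, both different from $T$. The set $S-x+u+w$ is then acyclic, and $y$ is its only new vertex of degree $3$. So this set is better, a contradiction.

If $\ell\ge5$, then $T-x-y$ is a tree with at least three leaves, and so is not a path. Hence $t(u)$ and $t(v)$ lie outside $T$.
\end{proof}

Each vertex of $Y_x$ is adjacent to at most two leaves other than $x$. By Claims \ref{c2} and \ref{c3}, the following hold within each part.
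\begin{itemize}
\item An outer vertex has at most two outer non-neighbors.
\item If $\ell\ge5$, an outer vertex has at most two non-neighbors in total, and a non-outer vertex has at most two non-outer non-neighbors.
\end{itemize}
Color the complement of a part greedily. By the first statement, the outer vertices of a part form a union of three cliques. If $\ell\ge5$ we color the non-outer vertices first, and the second statement shows that the whole part is a union of three cliques. Each of these cliques lies in the neighborhood of $x$, and so has at most $\kappa$ vertices.

Suppose that $\ell=4$, so that $T$ has two cherries and they contain all its leaves. By Observation \ref{opair}, at most $4\kappa$ vertices of $Y(T)$ are adjacent to both ends of a cherry. Every other vertex of $Y(T)$ is outer and is adjacent to one end of each cherry. Fix one cherry as $Q$. For each of the two ends $x$ of the other cherry, the remaining vertices adjacent to $x$ lie in $Y'$, so there are at most $3\kappa$ of them. Hence $|Y(T)|\le10\kappa\le12\kappa-2$.

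Suppose that $\ell\ge5$. Then $|Y_x|\le6\kappa$ for every leaf $x$ of $T$. Each vertex of $Y(T)$ is adjacent to at least two leaves of $T$, so $|Y(T)|\le3\ell\kappa$. If $\kappa\ge2$, this is at most $(4\ell-4)\kappa-2$.

It remains to treat $\ell\ge5$ and $\kappa=1$. Now $G$ is triangle-free, so each part is an independent set. Suppose that a part contains three vertices $u,v,w$. By Claim \ref{c2}, every two of them share a leaf other than $x$. By Observation \ref{opair}, no such leaf is shared by all three. So the shared leaves $y_1,y_2,y_3$ are distinct, and together with $x$ they are all the neighbors of $u,v,w$ in $S$. At most one of these four leaves lies outside $T$, so they are pairwise nonadjacent. Replacing them by $u,v,w$ gives an acyclic set and changes $\Phi$ by $-8+9$, contrary to (1). Hence each part has at most two vertices, and $|Y(T)|\le2\ell\le4\ell-6$. This completes the proof of Lemma \ref{trees}. \qed

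\end{document}
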